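\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\pow}{\mathcal P}
\newcommand{\forces}{\Vdash}
\newcommand{\sforces}{\Vdash^{*}}
\newcommand{\concat}{{}^\frown}
\numberwithin{equation}{section}

\begin{document}

\title[A minimal fresh subset of $\aleph_\omega$]
{A minimal fresh subset of $\aleph_\omega$ from one normal measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

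\begin{abstract}
We give a short proof of a theorem of Gitik and Golshani. If $\kappa$ is
measurable, then there are generic extensions $V_1\subsetneq V_2$ in which
$\kappa=\aleph_\omega$, which agree on cardinals, cofinalities and bounded
subsets of $\kappa$, and such that $V_2$ is a minimal extension of $V_1$ by a
cofinal $\omega$-sequence in $\kappa$. The proof uses a single normal measure:
each term of the new sequence is stored in a collapsing function, at a place
given by the next term.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $M\subseteq N$ be transitive models of ZFC with the same ordinals. A subset
of a cardinal is \emph{fresh} over $M$ when all its proper initial segments lie
in $M$ but the set itself does not. The model $N$ is \emph{minimal} over $M$ when
$M[X]=N$ for each set of ordinals $X\in N\setminus M$.

Prikry forcing is far from minimal. By Gitik, Kanovei and Koepke \cite{GKK}, its
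intermediate models are those generated by the subsequences of the Prikry
sequence. Koepke, R\"asch and Schlicht \cite{KRS}, and independently Yang
\cite{Yang}, found a minimal variant. It uses $\kappa$ distinct normal measures,
arranged so that each point of the generic sequence determines its predecessor.
Gitik and Golshani recently obtained minimality at $\aleph_\omega$, and our
purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 0.2]{GG}}]\label{thm:main}
Let $\kappa$ be measurable. Then $V$ has generic extensions $V_1\subsetneq V_2$
such that:
\begin{enumerate}
\item the two models agree on cardinals, on cofinalities, and on $\pow(\alpha)$
for all $\alpha<\kappa$;
\item in both of them $\kappa$ is $\aleph_\omega$;
\item $V_2=V_1[\vec\eta]$ for a sequence
$\vec\eta=\langle\eta_n:n<\omega\rangle$ which is increasing and cofinal in
$\kappa$;
\item $V_1[X]=V_2$ whenever $X\in V_2\setminus V_1$ is a set of ordinals.
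\end{enumerate}
\end{theorem}

In \cite{GG} these conclusions are first obtained from a stronger hypothesis,
namely $\omega$ measurable cardinals with many normal measures. Under that
hypothesis Theorem~\ref{thm:main} applies to each of the given cardinals. We do
not treat the variant in which their supremum becomes $\aleph_\omega$.

The shape of the two models is taken from \cite{GG}. We add two interleaved
sequences $\kappa_0<\eta_0<\kappa_1<\eta_1<\cdots$, together with generics $H_n$
for $\Col(\kappa_n^+,<\kappa_{n+1})$ which are guided by a generic over the
second ultrapower, and $V_1$ is generated by the $H_n$. Interleaved collapses go
back to Magidor \cite{Magidor} and guiding generics to Woodin. See
\cite{Golshani} for an account of the standard forcing, whose Prikry lemma is the
model for our Lemma~\ref{lem:prikry}.

The proof in \cite{GG} uses $\kappa$ normal measures with a guiding generic for
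each, strategically closed ideals in collapse extensions, and an inductive
canonization of names for equivalence relations. We avoid all of these. First, we
make $\eta_n$ determine its predecessor by simply setting
\[
 H_n(\eta_n,0)=\eta_{n-1}.
\]
Second, we apply the familiar device of passing to the least preimage, which is
also used in \cite{GG}, to actual functions of $V_1$ rather than to names.
Minimality for subsets of $\kappa$ then follows by a finite descent. Arbitrary
sets of ordinals are reduced to subsets of $\kappa$, as they are in
\cite{BG,GG,GKK}. Here the reduction comes from the lemma which shows that
$\vec\eta\notin V_1$, and it needs no analysis of a quotient forcing.

We use only basic facts on ultrapowers and forcing, as in \cite{Jech}. In
particular, if $A$ is a set of ordinals in a generic extension $V[G]$, then
$V[A]$ is a generic extension of $V$, $V[G]$ is a generic extension of $V[A]$,
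and each element of $V[A]$ lies in $L[a,A]$ for some set of ordinals $a\in V$.

\section{Forcing a minimal subset of
\texorpdfstring{$\aleph_\omega$}{aleph omega} with marked collapses}

In this section we prove Theorem~\ref{thm:main}. Adding a Cohen subset of
$\kappa^+$ forces $2^\kappa=\kappa^+$ and adds no subsets of $\kappa$, so we may
assume that $2^\kappa=\kappa^+$ in $V$. Successor cardinals, collapse posets and
the sets $V_\nu$ for infinite $\nu$ are computed in $V$ unless we indicate
otherwise. A condition in $\Col(\nu^+,<\lambda)$ is a function $f$ of size at
most $\nu$ with $\dom(f)\subseteq\lambda\times\nu^+$ and
$f(\alpha,\gamma)<\alpha$.

\subsection{A normal filter on blocks}

Fix a normal measure $U$ on $\kappa$. Let $j_1:V\to M_1$ be the ultrapower by
$U$, let $i:M_1\to M$ be the ultrapower of $M_1$ by $j_1(U)$, and set
$j=i\circ j_1$ and $\eta=j_1(\kappa)$. Then $M$ is the ultrapower of $V$ by
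$U\times U$, and it is closed under $\kappa$-sequences. The critical point of $i$
is $\eta$, which is inaccessible in $M$, and $V_\eta^{M_1}=V_\eta^M$. Each
$\beta<\eta$ equals $j_1(h)(\kappa)$, and hence $j(h)(\kappa)$, for some
$h:\kappa\to\kappa$.

\begin{definition}
A \emph{block} is a triple $b=(\nu_b,\xi_b,f_b)$ such that:
\begin{enumerate}
\item $\nu_b$ is $\omega$ or inaccessible, and $\nu_b<\xi_b<\kappa$;
\item $f_b\in\Col(\nu_b^+,<\kappa)$ and $(\xi_b,0)\notin\dom(f_b)$.
\end{enumerate}
We call $\xi_b$ the \emph{mark} of $b$. We write $c\leq b$ if $\nu_c=\nu_b$,
$\xi_c=\xi_b$ and $f_c\supseteq f_b$. A set of blocks is \emph{open} if it is
downward closed.
\end{definition}

Let $\C$ consist of the $f\in\Col(\kappa^+,<j(\kappa))^M$ with
$(\eta,0)\notin\dom(f)$. This poset is $\kappa^+$-closed in $V$. It has only
$j(\kappa)$ maximal antichains in $M$, and $|j(\kappa)|=\kappa^+$. So we can fix
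a filter $K\subseteq\C$ in $V$ which is generic over $M$.

\begin{definition}
A set $B$ of blocks is \emph{large} if it is open and $(\kappa,\eta,f)\in j(B)$
for some $f\in K$.
\end{definition}

By elementarity, a large set has members $b$ with $\nu_b$ arbitrarily large below
$\kappa$.

\begin{lemma}\label{lem:large}
\begin{enumerate}
\item An intersection of fewer than $\kappa$ large sets is large. If
$I\subseteq V_\kappa$ and $B_x$ is large for $x\in I$, then so is
\[
 \triangle_{x}B_x=\{b:b\in B_x\text{ for all }x\in I\cap V_{\nu_b}\}.
\]
\item An open set which is not large is disjoint from some large set.
\item Assume that $D_\beta$ is open for $\beta<\kappa$ and that
$\{b:(\exists\beta<\xi_b)\ b\in D_\beta\}$ is large. Then
$\{b:b\in D_{h(\nu_b)}\}$ is large for some $h:\kappa\to\kappa$.
\item Every large $B$ has a large subset $B^*$ with the following property. For
all $b\in B^*$ and $\zeta<\nu_b$ there is $c\in B$ such that
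\begin{equation}\label{eq:decoy}
 \nu_c=\nu_b\qquad\text{and}\qquad f_c\cup\{((\xi_c,0),\zeta)\}\subseteq f_b.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $M$ is closed under $\kappa$-sequences and $K$ is generic, the union of
any $\kappa$ members of $K$ is in $K$. Take the union of witnesses for the given
sets.

(2) Let $B$ be open, and let $B'$ be the open set of blocks with no extension in
$B$. The set of $f$ with $(\kappa,\eta,f)\in j(B)\cup j(B')$ lies in $M$ and is
dense in $\C$. So $B$ or $B'$ is large.

(3) There are $f\in K$ and $\beta<\eta$ with
$(\kappa,\eta,f)\in j(\vec D)_\beta$. Choose $h$ with $j(h)(\kappa)=\beta$.

(4) For $\zeta<\kappa$, let $B_\zeta$ be the open set of those $b\in B$ for which
some $c\in B$ satisfies \eqref{eq:decoy}. By (1), it is enough to show that each
$B_\zeta$ is large. Fix $f\in K$ with $(\kappa,\eta,f)\in j(B)$. Let
$g\supseteq f$ be in $\C$, and let $g_0\in V_\eta^{M_1}$ be the restriction of
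$g$ to $\eta\times\kappa^+$. The set $j(B)=i(j_1(B))$ has a member
$(\kappa,\xi,e)$ with $e\supseteq g_0$, namely $(\kappa,\eta,g)$. Since $i$ fixes
$\kappa$ and $g_0$, the set $j_1(B)$ also has such a member $c=(\kappa,\xi,e)$.
Now $c\in V_\eta^{M_1}$, so $c=i(c)\in j(B)$. As $e$ extends $g_0$, lies in
$V_\eta^M$ and is undefined at $(\xi,0)$,
\[
 g'=g\cup e\cup\{((\xi,0),\zeta)\}
\]
belongs to $\C$. The block $c$ witnesses that $(\kappa,\eta,g')\in j(B_\zeta)$.
So the conditions $g'$ with this last property are dense below $f$, and $K$
contains one of them.
\end{proof}

\subsection{The marked forcing and its basic properties}

\begin{definition}
A \emph{stem} of \emph{height} $\hgt(s)=n$ is a sequence
$s=\langle s_0,\dots,s_n\rangle$ of blocks $s_k=(\nu^s_k,\xi^s_k,f^s_k)$ such
that $\nu^s_0=\omega$ and $s_k\in V_{\nu^s_{k+1}}$ for $k<n$. A block $b$ is
\emph{above} $s$ if $s\concat b$ is a stem. For stems of equal height, $t\leq s$
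means that $t_k\leq s_k$ for all $k$.

A condition in $\Pp$ is a pair $(s,B)$, where $s$ is a stem and $B$ is large. Its
height is that of $s$. We set $(t,C)\leq(s,B)$ if:
\begin{itemize}
\item $\hgt(t)\geq\hgt(s)$ and $C\subseteq B$;
\item $t_k\leq s_k$ for $k\leq\hgt(s)$;
\item $t_k\in B$ for $\hgt(s)<k\leq\hgt(t)$.
\end{itemize}
We write $s\sforces\varphi$ if $(s,B)\forces\varphi$ for some large $B$.
\end{definition}

Conditions with the same stem are compatible. Hence $\Pp$ is $\kappa^+$-c.c., and
we never have both $s\sforces\varphi$ and $s\sforces\neg\varphi$. If
$s\sforces\varphi$ and $t\leq s$, then $t\sforces\varphi$.

We now fill the place left empty in each block with the preceding mark.

\begin{definition}
The \emph{trace} of a stem $s$ is
$\bar s=\langle(\nu^s_k,\bar f^s_k):k\leq\hgt(s)\rangle$, where
\[
 \bar f^s_k=f^s_k\cup\{((\xi^s_k,0),\xi^s_{k-1})\}
 \qquad\text{and}\qquad \xi^s_{-1}=0.
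\]
The trace of a condition is the trace of its stem.
\end{definition}

Note that the trace does not say which ordinals were the marks.

Let $G$ be $\Pp$-generic over $V$. Each $p\in G$ has extensions in $G$ of every
height $n\geq\hgt(p)$: take a higher extension, cut its stem at $n$, and use the
large set of $p$. Letting $s$ range over the stems of height at least $n$ of
conditions in $G$, set
\[
 \kappa_n=\nu^s_n,\qquad \eta_n=\xi^s_n,\qquad H_n=\bigcup_s\bar f^s_n.
\]
Then $\kappa_n<\eta_n<\kappa_{n+1}$, both sequences are cofinal in $\kappa$ by
density, and
\begin{equation}\label{eq:pointer}
 H_{n+1}(\eta_{n+1},0)=\eta_n.
\end{equation}
In a condition of height greater than $n$, the first $n+1$ functions of the trace
can be extended freely within their collapse posets. Hence
$\langle H_0,\dots,H_n\rangle$ is generic over $V$ for
$\prod_{k\leq n}\Col(\kappa_k^+,<\kappa_{k+1})$. We regard
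$H=\langle H_n:n<\omega\rangle$ as a set of ordinals in the natural way, and
define
\[
 V_1=V[H],\qquad V_2=V_1[\vec\eta]\subseteq V[G].
\]
The sequence $\langle\kappa_n:n<\omega\rangle$ can be read off from the domains
of the $H_n$, so the next definition takes place in $V_1$.

\begin{definition}
A stem $s$ \emph{fits} if $\nu^s_k=\kappa_k$ and $\bar f^s_k\subseteq H_k$ for
all $k\leq\hgt(s)$. For $\xi<\kappa$, let $S_n(\xi)$ be the set of fitting stems
$s$ of height $n$ with $\xi^s_n=\xi$.
\end{definition}

We have $S_n(\xi)\subseteq V_{\kappa_{n+1}}$, and the stem of a condition in $G$
of height $n$ belongs to $S_n(\eta_n)$.

\begin{lemma}\label{lem:amalg}
Assume that $s$ and $t$ are fitting stems of height $n$.
\begin{enumerate}
\item There are fitting stems $s'\leq s$ and $t'\leq t$ with the same trace.
\item If $s,t\in S_n(\eta_n)$, then they have a common extension in
$S_n(\eta_n)$. In particular, $s\sforces\varphi$ and $t\sforces\neg\varphi$
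cannot both hold.
\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $f^{s'}_k$ and $f^{t'}_k$ from $\bar f^s_k\cup\bar f^t_k$ by deleting the
value at $(\xi^s_k,0)$ and at $(\xi^t_k,0)$, respectively. In case (2), both
stems have the marks $\eta_0,\dots,\eta_n$ by \eqref{eq:pointer}, so $s'=t'$.
\end{proof}

The following form of the Prikry property is the only one we need.

\begin{lemma}\label{lem:prikry}
Assume that $\cA$ is a countable set in $V$ of names for subsets of $\kappa$.
Then for all sufficiently large $n$ and all $\dot X\in\cA$,
\[
 \dot X[G]\cap\kappa_{n+1}
 =\{\beta<\kappa_{n+1}:(\exists s\in S_n(\eta_n))\ s\sforces\beta\in\dot X\}.
\]
\end{lemma}

\begin{proof}
Given a stem $s$ and a sentence $\varphi$, let $D$ be the open set of blocks $b$
above $s$ with $s\concat b\sforces\varphi$. We claim that if $D$ is large, then
$s\sforces\varphi$. For $b\in D$ choose $B_b$ with
$(s\concat b,B_b)\forces\varphi$, and let $B=D\cap\triangle_bB_b$. If
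$(t,C)\leq(s,B)$ has greater height than $s$ and $b=t_{\hgt(s)+1}$, then
$(t,C\cap B_b)\leq(s\concat b,B_b)$. So densely many extensions of $(s,B)$ force
$\varphi$, which proves the claim.

By the claim and Lemma~\ref{lem:large}(2), for each $s$ and $\varphi$ there is a
large set whose members $b$ above $s$ satisfy
\begin{equation}\label{eq:descent}
 s\concat b\sforces\varphi\quad\Longrightarrow\quad s\sforces\varphi.
\end{equation}
By Lemma~\ref{lem:large}(1), there is a single large set $B$ such that
\eqref{eq:descent} holds whenever $b\in B$ is above $s$ and $\varphi$ is
``$\beta\in\dot X$'' or ``$\beta\notin\dot X$'', with $\beta<\nu_b$ and
$\dot X\in\cA$. By density, some $p\in G$ has its large set contained in $B$.

Let $n\geq\hgt(p)$, $\beta<\kappa_{n+1}$ and $\dot X\in\cA$, and let $\varphi$ be
whichever of the two sentences is true in $V[G]$. It is forced by some $q\leq p$
in $G$ of height at least $n$. Using \eqref{eq:descent}, remove the blocks of $q$
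beyond position $n$ one at a time. This leaves $s\in S_n(\eta_n)$ with
$s\sforces\varphi$. By Lemma~\ref{lem:amalg}(2), no $t\in S_n(\eta_n)$ has
$t\sforces\neg\varphi$.
\end{proof}

\begin{corollary}\label{cor:cardinals}
The models $V_1$, $V_2$ and $V[G]$ have the same bounded subsets of $\kappa$, the
same cardinals and the same cofinalities, and $\kappa=\aleph_\omega$ in each of
them.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:prikry}, every bounded subset of $\kappa$ in $V[G]$ lies in
$V[H_0,\dots,H_n]\subseteq V_1$ for all large $n$. This is an extension by a
finite product of Levy collapses, and its infinite cardinals below $\kappa_{n+1}$
are exactly $\kappa_k$ and $\kappa_k^+$ for $k\leq n$. So $\kappa_n=\aleph_{2n}$
and $\kappa=\aleph_\omega$ in all three models.

A regular cardinal of $V_1$ below $\kappa$ stays regular in $V[G]$, since no
bounded subsets of $\kappa$ are added. One above $\kappa$ is regular in $V$, and
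stays regular by the $\kappa^+$-c.c. Hence the cofinalities agree, and so do the
cardinals.
\end{proof}

\subsection{\texorpdfstring{$V_2$ properly extends $V_1$}{V2 properly extends V1}}

We show that the marks can be changed without changing $H$. Below, $B^*$ is the
set given by Lemma~\ref{lem:large}(4).

\begin{lemma}\label{lem:lift}
Assume that $\bar s=\bar t$, $B$ is large and $(v,C)\leq(t,B^*)$. Then there is a
stem $u$ such that $(u,C)\leq(s,B)$, $\bar u=\bar v$, and $\xi^u_k\neq\xi^v_k$
for $\hgt(s)<k\leq\hgt(v)$.
\end{lemma}

\begin{proof}
We choose the marks $\xi^u_k$ by recursion so that
$\bar f^v_k(\xi^u_k,0)=\xi^u_{k-1}$. We then let $\nu^u_k=\nu^v_k$, and obtain
$f^u_k$ from $\bar f^v_k$ by deleting the value at $(\xi^u_k,0)$. This makes $u$
a stem with $\bar u=\bar v$.

For $k\leq\hgt(s)$, take $\xi^u_k=\xi^s_k$. As
$\bar f^s_k=\bar f^t_k\subseteq\bar f^v_k$, this choice is as required and
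$u_k\leq s_k$.

Let $k>\hgt(s)$. Then $v_k\in B^*$, and $\xi^u_{k-1}<\nu^v_k$ because
$(\xi^u_{k-1},0)\in\dom(\bar f^v_{k-1})$. Choose $c\in B$ satisfying
\eqref{eq:decoy} for $b=v_k$ and $\zeta=\xi^u_{k-1}$, and take $\xi^u_k=\xi_c$.
Then $u_k\leq c$, so $u_k\in B$. Finally $\xi^u_k\neq\xi^v_k$, since $f^v_k$ is
defined at $(\xi_c,0)$ but not at $(\xi^v_k,0)$.
\end{proof}

\begin{lemma}\label{lem:invariance}
Assume that $\dot X[G]\in V_1$. Then there is $p\in G$ with the following
property. If $q,r\leq p$ have the same trace, then there is no $x\in V$ such that
$q\forces\check x\in\dot X$ and $r\forces\check x\notin\dot X$.
\end{lemma}

\begin{proof}
Choose a set of ordinals $a\in V$, an ordinal $\gamma$ and $p\in G$ such that $p$
forces ``$\dot X$ is the $\gamma$-th element of $L[a,\dot H]$''.

Let $\R$ be the set of pairs of conditions with the same trace, ordered
coordinatewise. Suppose that $((s,B),(t,C))\in\R$ and $D\subseteq\Pp$ is dense.
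Choose $(v,E)\leq(t,(B\cap C)^*)$ in $D$. Lemma~\ref{lem:lift} gives
$(u,E)\leq(s,B\cap C)$ with $\bar u=\bar v$. So the pairs whose second coordinate
is in $D$ are dense in $\R$, and by symmetry the same holds for the first
coordinate.

Now let $q,r\leq p$ have the same trace, and force with $\R$ over $V$ below
$(q,r)$. The two coordinates generate $\Pp$-generic filters $G_0\ni q$ and
$G_1\ni r$ over $V$, and these give the same $H$. Both contain $p$, so
$\dot X[G_0]=\dot X[G_1]$. The lemma follows.
\end{proof}

\begin{corollary}\label{cor:new}
$\vec\eta\notin V_1$.
\end{corollary}

\begin{proof}
Otherwise let $p=(s,B)$ be given by Lemma~\ref{lem:invariance} for the canonical
name of $\vec\eta$, viewed as a set of pairs. Take $(v,C)\leq(s,B^*)$ of height
$n>\hgt(s)$. Lemma~\ref{lem:lift} with $t=s$ gives $(u,C)\leq p$ with
$\bar u=\bar v$ and $\xi^u_n\neq\xi^v_n$. Then $(v,C)$ and $(u,C)$ disagree on
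whether $(n,\xi^v_n)\in\vec\eta$, contrary to the choice of $p$.
\end{proof}

\subsection{A pressing down lemma}

We next show that ordinals below $\eta_{n+1}$ can be computed in $V_1$ from
$\eta_n$, uniformly in $n$.

Let $\dot\alpha$ be a name for an ordinal below $\kappa$. For a stem $s$, let
$D_s$ be the open set of blocks $b$ above $s$ such that
$s\concat b\sforces\dot\alpha=\beta$ for some $\beta<\xi_b$. Call $s$
\emph{active} if $D_s$ is large. We make the following choices in $V$.
\begin{itemize}
\item If $s$ is active, use Lemma~\ref{lem:large}(3) to choose
$h_s:\kappa\to\kappa$ and a large $B_s$ such that
$s\concat b\sforces\dot\alpha=h_s(\nu_b)$ for all $b\in B_s$.
\item If $s$ is not active, choose a large $B_s$ disjoint from $D_s$.
\end{itemize}
With the convention $\min\varnothing=0$, define
$R^{\dot\alpha}_n:\kappa\to\kappa$ in $V_1$ by
\[
 R^{\dot\alpha}_n(\xi)=\min\{h_s(\kappa_{n+1}):s\in S_n(\xi)\text{ is active}\}.
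\]

\begin{lemma}\label{lem:press}
Assume that $\cA$ is a countable set in $V$ of names for ordinals below $\kappa$.
Then for all sufficiently large $n$ and all $\dot\alpha\in\cA$,
\[
 \dot\alpha[G]<\eta_{n+1}\quad\Longrightarrow\quad
 \dot\alpha[G]=R^{\dot\alpha}_n(\eta_n).
\]
\end{lemma}

\begin{proof}
Choose $p\in G$ whose large set is contained in $\triangle_sB_s$ for each of the
names in $\cA$. Let $n\geq\hgt(p)$ be so large that Lemma~\ref{lem:prikry} holds
at $n+1$ for the names of the singletons $\{\dot\alpha\}$, $\dot\alpha\in\cA$.

Suppose that $\dot\alpha\in\cA$ has value $\alpha<\eta_{n+1}$. Then
$s\concat b\sforces\dot\alpha=\alpha$ for some
$s\concat b\in S_{n+1}(\eta_{n+1})$, and $s\in S_n(\eta_n)$. By
Lemma~\ref{lem:amalg}(2), we may assume that $s\concat b$ lies below the stem of
an extension of $p$ in $G$ of height $n+1$. Then $b$ belongs to the large set of
$p$. As $\nu_b=\kappa_{n+1}$, it follows that $b\in B_t$ for every
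$t\in S_n(\eta_n)$.

In particular $b\in B_s\cap D_s$, so $s$ is active. For any active
$t\in S_n(\eta_n)$, we have $t\concat b\in S_{n+1}(\eta_{n+1})$ and
$t\concat b\sforces\dot\alpha=h_t(\kappa_{n+1})$, so $h_t(\kappa_{n+1})=\alpha$
by Lemma~\ref{lem:amalg}(2). Hence $R^{\dot\alpha}_n(\eta_n)=\alpha$.
\end{proof}

\subsection{Minimality for new subsets of \texorpdfstring{$\kappa$}{kappa}}

\begin{theorem}\label{thm:subsets}
Assume that $X\subseteq\kappa$ is in $V[G]$. Then either $X\in V_1$ or
$\vec\eta\in V_1[X]$.
\end{theorem}

\begin{proof}
Let $\dot X$ be a name for a subset of $\kappa$ with value $X$, and write
$X_n=X\cap\kappa_{n+1}$. For each $n$, define functions $g_{n,k}$ on $\kappa$ and
ordinals $\alpha_{n,k}<\kappa$ by downward recursion on $k\leq n$:
\begin{align*}
 g_{n,n}(\xi)&=\{\beta<\kappa_{n+1}:
        (\exists s\in S_n(\xi))\ s\sforces\beta\in\dot X\},\\
 \alpha_{n,k}&=\min\{\xi<\kappa:g_{n,k}(\xi)=X_n\},\\
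 g_{n,k-1}&=g_{n,k}\circ R^{\dot\alpha_{n,k}}_{k-1}\qquad(k>0).
\end{align*}
Formally, this recursion is carried out in $V$ and produces names $\dot g_{n,k}$
and $\dot\alpha_{n,k}$ for the displayed objects. Thus the countable array
$\langle\dot\alpha_{n,k}\rangle$ lies in $V$, together with the functions $h_s$
chosen for its members. The array $\langle g_{n,k}\rangle$ is computed from $H$
and these ground model data, so it lies in $V_1$. Consequently
$\langle\alpha_{n,k}\rangle\in V_1[X]$. By Corollary~\ref{cor:cardinals}, the set
\[
 E=\{(n,k):k\leq n<\omega\text{ and }\alpha_{n,k}=\eta_k\}
\]
belongs to $V_1$.

First suppose that $E$ contains pairs $(n,k)$ with $k$ arbitrarily large. Then
$V_1[X]$ contains the restriction of $\vec\eta$ to an infinite subset of
$\omega$. The remaining terms are recovered by \eqref{eq:pointer}, so
$\vec\eta\in V_1[X]$.

Otherwise fix $m$ such that $k\leq m$ for all $(n,k)\in E$, and such that from
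$m$ on, Lemma~\ref{lem:prikry} holds for $\dot X$ and Lemma~\ref{lem:press} holds
for all the names $\dot\alpha_{n,k}$. Let $n\geq m$. We show by downward
induction that
\[
 g_{n,k}(\eta_k)=X_n\qquad(m\leq k\leq n).
\]
For $k=n$ this is Lemma~\ref{lem:prikry}. If it holds for some $k>m$, then
$g_{n,k}(\alpha_{n,k})=X_n$ and $\alpha_{n,k}\leq\eta_k$. The inequality is
strict because $(n,k)\notin E$. So
$\alpha_{n,k}=R^{\dot\alpha_{n,k}}_{k-1}(\eta_{k-1})$ by Lemma~\ref{lem:press},
and therefore $g_{n,k-1}(\eta_{k-1})=g_{n,k}(\alpha_{n,k})=X_n$.

It follows that $X=\bigcup_{n\geq m}g_{n,m}(\eta_m)$, and this set belongs to
$V_1$.
\end{proof}

\subsection{Minimality for all sets of ordinals}

\begin{lemma}\label{lem:reduction}
Assume that $X\in V[G]\setminus V_1$ is a set of ordinals. Then
$X\cap Z\notin V_1$ for some set of ordinals $Z\in V$ with $|Z|^V\leq\kappa$.
\end{lemma}

\begin{proof}
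Let $\dot X$ be a name for $X$. Say that a pair $(s,t)$ of stems \emph{clashes}
at an ordinal $\alpha$ if $s\sforces\alpha\in\dot X$ and
$t\sforces\alpha\notin\dot X$. In $V$, form $Z$ by choosing one such $\alpha$ for
each pair that clashes somewhere. There are $\kappa$ stems, so $|Z|\leq\kappa$.

Suppose that $X\cap Z\in V_1$. Let $p\in G$ be given by
Lemma~\ref{lem:invariance} for a name of $\dot X\cap\check Z$, and let $T\in V$
be the set of stems of extensions of $p$.

We claim that fitting stems $s,t\in T$ of equal height never clash. Strengthening
stems preserves both clashing and membership in $T$, so by
Lemma~\ref{lem:amalg}(1) we may assume that $\bar s=\bar t$. If $(s,t)$ clashes,
then it clashes at some $\alpha\in Z$. Intersecting the two witnessing large sets
with that of $p$, we get conditions below $p$ which have the same trace and
disagree on whether $\alpha\in\dot X\cap\check Z$. This contradicts the choice of
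$p$.

We now show that an ordinal $\alpha$ is in $X$ if and only if
\begin{equation}\label{eq:define}
 \text{for all large $n$, some fitting $s\in T$ of height $n$ satisfies }
 s\sforces\alpha\in\dot X.
\end{equation}
Take $q\leq p$ in $G$ deciding ``$\alpha\in\dot X$''. For $n\geq\hgt(q)$, let $t$
be the stem of an extension of $q$ in $G$ of height $n$. Then $t$ fits and
$t\in T$. If $\alpha\in X$, we can take $s=t$. If $\alpha\notin X$, then there is
no such $s$ of height $n$, since $(s,t)$ would clash.

Condition \eqref{eq:define} refers only to $H$ and to parameters from $V$. So
$X\in V_1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The models $V_1$ and $V_2$ are generic extensions of $V$, and
$V_1\subsetneq V_2$ by Corollary~\ref{cor:new}. Clauses (1) and (2) are
Corollary~\ref{cor:cardinals}, and clause (3) holds by the definition of $V_2$.

For clause (4), let $X\in V_2\setminus V_1$ be a set of ordinals. Take $Z$ as in
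Lemma~\ref{lem:reduction} and an injection $e:Z\to\kappa$ in $V$. Then
$Y=e[X\cap Z]$ is a subset of $\kappa$ which lies in $V_1[X]$ but not in $V_1$.
By Theorem~\ref{thm:subsets}, $\vec\eta\in V_1[Y]\subseteq V_1[X]$. Hence
$V_1[X]=V_2$. \qed

\end{document}
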